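# String breaking and a first-order confinement transition in the Gutzwiller-projected spin ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The potential between two holons or spinons in the Gutzwiller-projected π-flux ladder is determined at all separations for strong but finite rung hopping. Over the first few rungs it rises with a slope near ¾J⊥, as Greiter found numerically. It is not linear, however: the string breaks, and the potential levels off near 9J⊥. A Jastrow factor on the rungs restores linear confinement through a sharp transition. There the string tension jumps from zero to J⊥(4−π)/(π−2), up to corrections that vanish at strong coupling. The results are proved with a convergent expansion and an exact renewal equation.

**1.** The two-leg Heisenberg ladder has a simple variational description due to Greiter [1]: fill the lower band of a hopping model with flux π through each plaquette, and project out double occupancy. Two holons or spinons can be inserted by Anderson's method [2]. From their energies on a 2×8 ladder, Greiter [3] concluded that the potential at a distance of $r$ rungs is linear,

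$$V(r)=Fr,\qquad F\approx J_\perp|\langle \mathbf S\cdot\mathbf S\rangle_\perp| . \tag{1}$$

At strong rung coupling this gives $F\approx\frac34J_\perp$.

Confinement on ladders has also been studied with valence bonds [4], field theory [5] and Monte Carlo methods [6]. Linear potentials and their meson spectra have been derived for anisotropic chains [7]. Recent general theories of Gutzwiller projection treat correlations of gauge charges and the norms of states with charge defects [8,9]. To my knowledge, none of this work determines the potential in (1) at large distance.

I first show that (1) fails at strong coupling and give the potential that replaces it. I then locate a transition to true linear confinement in a one-parameter extension of the states, and calculate the tension. Section 2 states the results and Sections 3–7 prove them. I end with comments on the mechanism and on what remains open.

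**2.** Take an open ladder with rungs $x=-L,\dots,L$, and let $|\mathrm{SD}\rangle$ be the half-filled ground state of

$$\tilde H=-\sum_{x,\sigma}\Big[\tilde t\,\big(c^\dagger_{x1\sigma}c_{x+1,1\sigma}-c^\dagger_{x2\sigma}c_{x+1,2\sigma}\big)+\tilde t_\perp c^\dagger_{x1\sigma}c_{x2\sigma}+\text{h.c.}\Big].$$

Put $\lambda=\tilde t/\tilde t_\perp$. Let $P_G$ be the Gutzwiller projector, and let $N$ count the rungs whose two spins form a triplet. The trial ground state and the state with holons at $i=(0,1)$ and $j=(r,1)$ are

$$|\psi\rangle=w^{N/2}P_G|\mathrm{SD}\rangle,\qquad
|\psi_r\rangle=w^{N/2}c_{i\uparrow}c_{j\downarrow}P_G\,c^\dagger_{i\uparrow}c_{j\uparrow}|\mathrm{SD}\rangle .$$

The states of Ref. [3] have $w=1$. Other values of $w$ insert a spin Jastrow factor on each rung.

The energy is measured with

$$H=J\sum_xh_x+J_\perp\sum_x\mathbf S_{x1}\cdot\mathbf S_{x2},\qquad h_x=\mathbf S_{x1}\cdot\mathbf S_{x+1,1}+\mathbf S_{x2}\cdot\mathbf S_{x+1,2},$$

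where $J,J_\perp\ge0$ are arbitrary. I define

$$V(r)=\lim_{L\to\infty}\big[\langle H\rangle_{\psi_r}-\langle H\rangle_\psi\big]-\tfrac32J_\perp .$$

The constant is the cost of the two broken rungs. Reference [3] subtracts the exact ground-state energy with two vacancies instead. Since two vacancies remove at most six bonds, the definitions differ by an $r$-independent bulk term and a bounded remainder. They agree when $\lambda,J/J_\perp\to0$ at fixed length.

Filling the two empty sites gives the two-spinon state. Because $\psi_r$ is a singlet, the added bonds have zero mean energy for $r\ge2$, so spinons have the same potential as holons.

The answer involves the coefficients

$$\sum_{d\ge1}\phi_d\zeta^d=\frac{1-\sqrt{1-\zeta^2}}{\zeta}=\frac\zeta2+\frac{\zeta^3}8+\frac{\zeta^5}{16}+\frac{5\zeta^7}{128}+\cdots .$$

They vanish for even $d$, and $\phi_d\sim\sqrt{2/\pi}\,d^{-3/2}$ for odd $d$. The binomial series gives $\sum\phi_d^2\zeta^d=[{}_2F_1(-\frac12,-\frac12;1;\zeta^2)-1]/\zeta$. Gauss's summation formula then yields

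$$\sum_d\phi_d^2=\frac4\pi-1,\qquad \sum_d d\,\phi_d^2=1-\frac2\pi . \tag{2}$$

With $*$ denoting convolution, set

$$q(d)=3w\,\phi_d^2,\qquad n(r)=\frac{\sum_{k\ge1}(k-1)\,q^{*k}(r)}{\sum_{k\ge1}q^{*k}(r)} .$$

**Theorem 1.** *Let $w=1$. There are constants $\lambda_0>0$ and $C$ such that, for $0<\lambda\le\lambda_0$ and all $r\ge1$,*

$$|V(r)-J_\perp n(r)|\le C\,(J+\lambda^2J_\perp). \tag{3}$$

*The function $n$ is bounded. With $m=12/\pi-3=0.8197\ldots$, as $r\to\infty$,*

$$n(r)\to\begin{cases}\dfrac{4m^2}{1-m^2}+1=9.19\ldots,& r\text{ even},\\[3mm]\dfrac{4m^2}{1-m^2}+\dfrac{2m^2}{1+m^2}=8.99\ldots,& r\text{ odd}.\end{cases} \tag{4}$$

Reference [3] takes $\lambda=(J/J_\perp)^{0.6}$ at strong coupling. Its states therefore have zero asymptotic string tension for all sufficiently large $J_\perp/J$. Table I shows why a short ladder suggests otherwise.

| $r$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
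|---|---|---|---|---|---|---|---|
| $n(r)$ | 0 | 1 | 9/5 | 29/11 | 27/8 | 29/7 | 3132/647 |
| decimal | 0 | 1 | 1.80 | 2.64 | 3.38 | 4.14 | 4.84 |

*Table I. The strong-coupling potential, in units of $J_\perp$, at the distances that fit on a 2×8 ladder. The mean slope from $r=2$ to $r=7$ is 0.77.*

**Theorem 2.** *Let $w_c=\pi/(12-3\pi)=1.2199\ldots$ and fix $w_1>w_c$. For every sufficiently small $\lambda>0$ there is a threshold $w_*=w_c+O(\lambda^2)$ with the following properties.*

*(i) If $1\le w<w_*$, then $V(r)$ stays bounded as $r\to\infty$.*

*(ii) If $w_*<w\le w_1$, then $V(r)=Fr+V_0$ up to terms exponentially small in $r$, where*

$$F=J_\perp\frac{\sum_d\phi_d^2\zeta_*^d}{\sum_d d\,\phi_d^2\zeta_*^d}+O(J+\lambda^2J_\perp). \tag{5}$$

*Here $\zeta_*\in(0,1)$ satisfies $\sum_d q(d)\zeta_*^d=1+O(\lambda^2)$ and tends to 1 as $w\downarrow w_*$. Both $O$-terms are uniform in $w$.*

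By (2), the tension jumps at $w_*$ from zero to

$$F_c=\frac{4-\pi}{\pi-2}\,J_\perp+O(J+\lambda^2J_\perp),\qquad \frac{4-\pi}{\pi-2}=0.7519\ldots \tag{6}$$

**3.** The first step is to write the filled band in terms of rung orbitals. Let $\beta_{x\sigma}=(c_{x1\sigma}+c_{x2\sigma})/\sqrt2$ and $\alpha_{x\sigma}=(c_{x1\sigma}-c_{x2\sigma})/\sqrt2$. In the basis $(\beta,\alpha)$ the one-particle Hamiltonian is

$$-\tilde t_\perp\begin{pmatrix}1&\lambda T\\ \lambda T&-1\end{pmatrix},$$

where $T$ is the adjacency matrix of the chain of rungs. The lower band is the graph of

$$M=\frac{\lambda T}{1+\sqrt{1+\lambda^2T^2}} .$$

Let $|\Omega\rangle$ have all $\beta$ orbitals full and all $\alpha$ orbitals empty. Up to normalization,

$$|\mathrm{SD}\rangle=\prod_{x,y,\sigma}\big(1+M_{xy}\,\alpha^\dagger_{x\sigma}\beta_{y\sigma}\big)|\Omega\rangle . \tag{7}$$

The power series in $\lambda T$ shows that $M_{xy}=0$ for even $x-y$. For $\lambda\le\frac14$ it also shows that $|M_{xy}|\le2(2\lambda)^{|x-y|}$ uniformly in $L$, and that $M_{xy}$ has a limit $M(|x-y|)$ as $L\to\infty$.

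To find this limit, replace $T$ by $z+1/z$ and integrate $z^{d-1}M\,dz/2\pi i$ around the unit circle. The only singularity inside is the cut $z=iy$, $|y|\le a$, where $a\in(0,1)$ solves

$$\lambda\,(a^{-1}-a)=1 .$$

In particular $a\le\lambda$. The jump across the cut is $2[1-y^2\lambda^{-2}(1-y^2)^{-2}]^{1/2}$. Substituting $y=au$ gives

$$|M(d)|=a^d\mu_d,\qquad \mu_d=\frac1\pi\int_{-1}^1u^{d-1}\sqrt{1-u^2}\;\frac{\sqrt{1-a^4u^2}}{1-a^2u^2}\,du .$$

Without the last fraction, this integral equals $\phi_d$. Hence, for every $d\ge1$,

$$\phi_d\le\mu_d\le\frac{\phi_d}{1-a^2}. \tag{8}$$

**4.** Next I expand the energy in diagrams. Let $\Pi_r$ project on configurations with $i$ empty, $j$ doubly occupied and all other sites singly occupied. Then

$$|\psi_r\rangle=\pm w^{N/2}c_{j\uparrow}c_{j\downarrow}\Pi_r|\mathrm{SD}\rangle .$$

Spin operators vanish on empty and doubly occupied sites, so the two annihilators can be omitted when computing energies. Define

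$$Z_r(w,s)=2^{2L+1}\sum_D\langle\mathrm{SD}|\Pi_rw^{N/2}\Big(\prod_{x\in D}s\,h_x\Big)w^{N/2}\Pi_r|\mathrm{SD}\rangle .$$

Here $D$ runs over sets of links $(x,x+1)$ with no rung in common; I call its elements *dimers*. Define $Z$ in the same way with $P_G$ in place of $\Pi_r$. An intact rung has energy $-\frac34J_\perp$ as a singlet and $\frac14J_\perp$ as a triplet. Therefore

$$V(r)=(J_\perp w\,\partial_w+J\,\partial_s)\ln G_r\big|_{s=0},\qquad G_r=\lim_{L\to\infty}a^{-2r}\frac{Z_r}{Z}, \tag{9}$$

provided the limit is locally uniform and nonzero. Both conditions will be verified.

From now on $w$ ranges over a fixed complex neighborhood of $[1,w_1]$, $s$ is complex, and

$$\epsilon=\max(a^2,|s|)$$

is small. Constants $C,c>0$ depend only on $w_1$.

Expand the ket and the bra using (7). Each chosen factor is a *line*, with a particle end ($\alpha^\dagger$) and an antiparticle end ($\beta$). A diagram consists of ket lines, bra lines and dimers.

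The rung singlet is $(\beta^\dagger_\uparrow\beta^\dagger_\downarrow-\alpha^\dagger_\uparrow\alpha^\dagger_\downarrow)/\sqrt2$ up to sign, and the rung triplets are the triplet combinations of $\alpha^\dagger\beta^\dagger$. With one factor of 2 assigned to each rung, this gives three rules for rungs not touched by a dimer.

- **(R1)** An ordinary rung with no line ends contributes 1.
- **(R2)** On states with one particle and one antiparticle, an ordinary rung acts as $2w(\frac34+\mathbf S_p\cdot\mathbf S_{\bar p})$, where $\mathbf S_p,\mathbf S_{\bar p}$ are their spins. It does not connect these states to the state with no ends.
- **(R3)** Rung 0 acts as the identity on states with a single antiparticle. Rung $r$ does so on states with a single particle.

All other local matrix elements need only be bounded, by $C$ for a rung and by $C|s|$ for a dimer.

The projectors fix the charge of each rung. Thus, in ket and bra separately, particle and antiparticle ends balance on every ordinary rung. Rung 0 has one extra antiparticle and rung $r$ one extra particle.

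Let $\nu_x$ be the number of lines crossing the link $(x,x+1)$. Charge counting shows that $\nu_x$ is even, and that $\nu_x\ge2$ for $0\le x<r$. If $\nu_x=2$ there, one line belongs to the ket and one to the bra, and both have their antiparticle end on the left. The powers of $a$ carried by the lines multiply to $\prod_xa^{\nu_x}$.

All operators involved are even in the fermions, so the weight of a diagram factorizes over its connected components. The charge counting holds for each component. In particular, rungs 0 and $r$ lie in one component, the *string*. The others are *vacuum components*.

Each rung has eight modes, four in the ket and four in the bra, and each is used at most once. A line is fixed by its left mode and its length, and $\sum\mu_d\le2$. Once the powers of $a$ and $s$ are removed, all diagrams on an interval of $\ell\ge1$ links therefore have total absolute weight at most $C^\ell$.

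Every link spanned by a vacuum component carries at least two lines or a dimer. So the vacuum components spanning a given interval of $\ell$ links have total absolute weight at most $(C\epsilon)^\ell$.

I now use the Kotecký–Preiss theorem [10] in the following form. Let $Z(\Lambda)$ be the partition function of disjoint finite subsets $X\subset\Lambda$ with weights $z(X)$, and let $\ell(X)$ be the diameter of $X$. Suppose that, for some $K\ge1$,

$$\sum_{X\ni x}|z(X)|\,e^{|X|}K^{\ell(X)}\le1\quad\text{for all }x.$$

Then $\ln Z(\Lambda)=\sum_{Y\subset\Lambda}\Psi(Y)$, where $\Psi$ is independent of $\Lambda$, analytic in the weights, and satisfies $\sum_{Y\ni x}|\Psi(Y)|K^{\ell(Y)}\le1$.

Take $z(X)$ to be the total weight of the vacuum components touching exactly the rungs $X$. The hypothesis holds with $K=c/\epsilon$.

If the string touches the set of rungs $\Gamma$, the vacuum components must avoid $\Gamma$. After division by $Z$ they contribute

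$$\exp\Big(-\sum_{Y\cap\Gamma\ne\emptyset}\Psi(Y)\Big)=\prod_I(1+\theta_I),\qquad |\theta_I|\le(C\epsilon)^{\ell(I)} .$$

Here the sets $Y$ have been grouped by the interval $I$ that they span. The factor $\theta_I$ depends only on $\Gamma\cap I$ and vanishes when this set is empty.

Expanding the product expresses $G_r$ as a sum over strings decorated by finite collections of intervals. At fixed $r$ the same estimates hold uniformly in $L$, by the bound on $M_{xy}$ in Section 3. The limit in (9) is therefore locally uniform and may be taken term by term.

**5.** The decorated strings satisfy an exact renewal equation. Its derivation follows the strategy of Ornstein–Zernike theory [11].

Call a link $(x,x+1)$ *thin* if $0\le x<r$, $\nu_x=2$, and it carries neither a dimer nor an interval. Call every other link spanned by the decorated string *heavy*. After multiplication by $a^{-2r}$, each heavy link supplies at least one factor of $C\epsilon$.

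A *block* is a maximal run of rungs joined by heavy links. Single rungs outside $\Gamma$ are not counted as blocks. The first block contains rung 0 and the last contains rung $r$.

Two lines enter every other block from the left. By connectedness, at least one of them ends there. Call the block *full* if both do, and a *side block* if one passes over it.

By (R2), a side block consisting of one rung has zero weight. A full block consisting of one rung is a *node*. No line passes over a node, and no dimer or interval touches it.

At a node, assign the particle modes to the left part of the diagram and the antiparticle modes to the right part. The two parts consist of even operators on disjoint modes, so separating them produces no sign. After summing over spin labels, the left part is a spin singlet in both ket and bra. The term $\mathbf S_p\cdot\mathbf S_{\bar p}$ in (R2) therefore drops out. Each node becomes the number $3w/2$, and the weights of the pieces between nodes multiply.

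Define the total weights of four kinds of node-free piece of length $d$:

- $Q(d)$ runs from one node to the next;
- $A(d)$ runs from rung 0 to the first node;
- $B(d)$ runs from the last node to rung $r$;
- $E(d)$ is a whole string without nodes.

Each includes its share $a^{-2d}$ of the normalization. The weights $Q$ and $A$ also include the factor $3w/2$ of the node at their right end. Then

$$G=E+A*U*B,\qquad U=\sum_{k\ge0}Q^{*k}. \tag{10}$$

For a sequence $f$ write $\|f\|=\sum_d|f(d)|$ and $[f]=\sup_dd^3|f(d)|$.

**Lemma.** *The four weights are analytic in $w$ and $s$, and*

$$[Q-q],\quad[A-q],\quad[B-2\phi^2],\quad[E-2\phi^2]\ \le\ C\epsilon .$$

*Proof.* A piece without heavy links consists of one ket line and one bra line joining its ends. The spin sum gives $2\mu_d^2$, using (R3) at the holons. By (8), these pieces supply the stated main terms, with errors at most $Ca^2d^{-3}$. It remains to bound the pieces that contain a heavy link.

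Let $p(d)=d^{-3/2}$, and take the position of a block to be its leftmost rung. Suppose a line of length $d$ leaves a block with $\ell$ links and ends in a block whose position is $\Delta$ further to the right. Then $\Delta\le d(1+\ell)$, so

$$\mu_d\le C(1+\ell)^{3/2}p(\Delta).$$

Each block emits at most two such lines, and I charge the prefactors to that block.

Now sum over everything inside a block with $\ell\ge1$ links: its internal lines, dimers and intervals, and the modes at which outside lines attach. The counting of Section 4 bounds this sum by $(C\epsilon)^\ell$. For the intervals, split off a factor $4^{-\ell(I)}$ from each; the sum of these factors over all collections is at most $e^\ell$. Polynomial factors in $\ell$ can be absorbed in $C$. Summing over $\ell\ge1$ leaves a weight of at most $C\epsilon$ for each such block.

Between consecutive full or end blocks at distance $\Delta$, the ket strand and the bra strand each visit some number of side blocks. Dropping the condition that these do not overlap only increases the bound. Since $p*p\le Cp$, each strand contributes at most

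$$\sum_{k\ge0}(C\epsilon)^kp^{*(k+1)}(\Delta)\le Cp(\Delta),$$

and the terms with $k\ge1$ contribute at most $C\epsilon\,p(\Delta)$. The two strands together thus give $C\Delta^{-3}$, with an extra factor $\epsilon$ if there is a side block.

Within a piece, every intermediate full block has $\ell\ge1$. Since $p^2*p^2\le Cp^2$, the sum over these blocks is again a convergent geometric series. Its terms with at least one such block are bounded by $C\epsilon\Delta^{-3}$.

An end block with $\ell\ge1$ also supplies $(C\epsilon)^\ell$. The sum over its offset from the holon, and the replacement of the distance between block positions by $d$, cost only polynomial factors in $\ell$. Finally, if the first and last blocks coincide, then $\ell\ge d$, and the total is at most $\sum_{\ell\ge d}(C\epsilon)^\ell\le C\epsilon d^{-3}$.

Every case gives $C\epsilon d^{-3}$. Uniform convergence gives analyticity. ∎

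**6.** *Proof of Theorem 1.* Inserting the main terms of the Lemma into (10) gives

$$G^0=\frac2{3w}\sum_{k\ge1}q^{*k},\qquad w\,\partial_w\ln G^0_r=n(r).$$

Among $k$ steps with sum $r$, one has length at least $r/k$. Hence

$$[f_1*\cdots*f_k]\le k^3\sum_i[f_i]\prod_{j\ne i}\|f_j\| . \tag{11}$$

At $w=1$, Eq. (2) gives $\|q\|=m=12/\pi-3$, which is less than 1 because $\pi>3$. For $w$ in a small disc around 1 and small $\epsilon$, both $\|q\|$ and $\|Q\|$ therefore stay below a fixed number less than 1. Replacing the factors of (10) one at a time and using (11), we obtain

$$[G-G^0]\le C\epsilon,\qquad [\partial_wG^0]\le C .$$

At $w=1$, the term $k=1$ for odd $r$ and the term $k=2$ for even $r$ show that $G^0_r\ge cr^{-3}$. After shrinking the disc, $|G^0_r|\ge cr^{-3}$ holds throughout it, for all $r$. Consequently

$$|\ln(G_r/G^0_r)|\le C\epsilon\quad\text{uniformly in }r .$$

Cauchy's estimate in $w$, taken at $s=0$, gives $|w\partial_w\ln G_r-n(r)|\le Ca^2$. Cauchy's estimate on a fixed small circle in $s$ gives $|\partial_s\ln G_r|\le C$. With (9), this proves (3).

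For fixed $k$, configurations in which two steps exceed $K$ contribute $O(K^{-2})\,r^{-3}$ to $q^{*k}(r)$. At large $r$, one step therefore carries all but a bounded part of the length. This is the single-big-jump principle [12]:

$$r^3q^{*k}(r)\to\frac{6w}\pi\,k\,\|q\|^{k-1}\qquad(r\to\infty,\ r\equiv k \bmod 2). \tag{12}$$

For the other parity, $q^{*k}(r)=0$. By (11), the limit can be taken inside the sum over $k$. Thus $n(r)$ tends to the value of $m\,\partial_m\ln\sum_{k\equiv r}km^{k-1}$. The sum equals $2m/(1-m^2)^2$ for even $r$ and $(1+m^2)/(1-m^2)^2$ for odd $r$, which gives (4). ∎

**7.** *Proof of Theorem 2.* Write $\hat f(\zeta)=\sum_df(d)\zeta^d$. Unless stated otherwise, $s=0$ and $w$ is real, so that all sequences are real.

By the Lemma and Cauchy's estimate, $\hat Q(1)=w/w_c+O(a^2)$, and its $w$-derivative is $1/w_c+O(a^2)$. The equation $\hat Q(1)=1$ therefore has a unique solution $w_*$ in $[1,w_1]$, and $w_*=w_c+O(\lambda^2)$.

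I will use the factorization

$$\hat f(1)-\hat f(\zeta)=(1-\zeta)R_f(\zeta),\qquad R_f(\zeta)=\sum_{j\ge0}\zeta^j\sum_{d>j}f(d).$$

The coefficients of $R_f$ have absolute sum at most $C[f]$. If $f\ge0$ and $f(1)>0$, then $R_f$ has no zero in the closed unit disc. Indeed, $\operatorname{Re}\hat f(\zeta)<\hat f(1)$ there for $\zeta\ne1$, while $R_f(1)=\sum_d d\,f(d)>0$.

*Part (ii).* On $[0,1]$ the derivative of $\hat Q$ lies between $c$ and $C$, and $\hat Q(0)=0$. For $w>w_*$ there is thus a unique $\zeta_*\in[c,1)$ with $\hat Q(\zeta_*)=1$. It tends to 1 as $w\downarrow w_*$.

Apply the factorization to $f(d)=q(d)\zeta_*^d$. By compactness, $|R_f|\ge c$ on the closed unit disc, uniformly in $w$ and $\zeta_*$. Replacing $q$ by $Q$ changes $R_f$ by $O(a^2)$. So $\zeta_*$ is a simple zero of $1-\hat Q$, and it is the only zero with $|\zeta|\le\zeta_*$.

Since $\zeta_*<1$, it remains the only zero in a slightly larger disc, and it moves analytically under small complex changes of $(w,s)$. The Lemma also gives $\hat A(\zeta_*)\hat B(\zeta_*)\ne0$. Taking the residue in the generating function of (10) yields

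$$G_r=g\,\zeta_*^{-r}\,(1+\eta_r).$$

Here $g\ne0$ is analytic, and $\eta_r$ decays exponentially, uniformly in a complex neighborhood of $(w,0)$. Equation (9) now gives the linear law, with the exact tension

$$F=\frac{J_\perp w\,\partial_w\hat Q+J\,\partial_s\hat Q}{\zeta\,\partial_\zeta\hat Q}\bigg|_{\zeta=\zeta_*,\ s=0}.$$

The Lemma and Cauchy's estimate give, uniformly for $|\zeta|\le1$,

$$w\partial_w\hat Q=\hat q+O(a^2),\qquad \partial_s\hat Q=O(1),\qquad \partial_\zeta\hat Q=\partial_\zeta\hat q+O(a^2).$$

This proves (5).

*Part (i).* Let $\delta=1-\hat Q(1)$, so that $0<\delta<\frac12$. Let $\tilde q$ be the multiple of $q$ whose sum is $1-\delta$, and put $\tilde U=\sum_{k\ge0}\tilde q^{*k}$. Then $[Q-\tilde q]\le Ca^2$ and $\|\tilde U\|=1/\delta$.

Identify sequences with their generating functions. From $1-\tilde q=\delta+(1-\zeta)R_{\tilde q}$ we get

$$(1-\zeta)\tilde U=\frac{1-\delta\tilde U}{R_{\tilde q}} .$$

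Wiener's lemma states that an absolutely convergent power series without zeros in the closed unit disc has an absolutely convergent reciprocal. Since $R_{\tilde q}$ is a multiple of a fixed such series, with a coefficient bounded away from zero, $\|(1-\zeta)\tilde U\|\le C$ independently of $\delta$.

The sequence $Q-\tilde q$ has sum zero, so it equals $-(1-\zeta)R_{Q-\tilde q}$. Hence $\|(Q-\tilde q)*\tilde U\|\le Ca^2$. A geometric series then shows that $U$ is summable, with

$$\|U-\tilde U\|\le Ca^2/\delta . \tag{13}$$

Write $f'$ for the sequence $d\,f(d)$. Then $U'=U*U*Q'$, where $Q'=O(r^{-2})$. This first shows that $U'$ is summable, so $U=O(r^{-1})$. A convolution of summable sequences of order $r^{-k}$ is again of order $r^{-k}$. Two more uses of the identity therefore give $U=O(r^{-3})$.

Invertibility of $1-Q$ among summable sequences persists under small complex changes of $(w,s)$, and so do these bounds. By (10) and Cauchy's estimate, $G_r$, $\partial_wG_r$ and $\partial_sG_r$ are all $O(r^{-3})$, with constants that may depend on $\delta$.

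It remains to bound $G_r$ from below. Equation (10) gives

$$G'=E'+A'*U*B+A*U*B'+A*B*U*U*Q' .$$

The sequence $\tilde G=\frac2{3w}\sum_{k\ge1}\tilde q^{*k}$ obeys the same identity, with $Q,A$ replaced by $\tilde q$ and $B,E$ by $\frac2{3w}\tilde q$.

If $f=O(r^{-3})$ and $g=O(r^{-2})$, splitting the convolution at $r/2$ shows that

$$\limsup_r r^2|(f*g)(r)|\le\|f\|\,\sup_dd^2|g(d)| .$$

Replacing factors one at a time and using (13) gives

$$\limsup_r r^3|G_r-\tilde G_r|\le Ca^2\delta^{-2}.$$

On the other hand, (12) applied to $\tilde q$ gives $\liminf_r r^3\tilde G_r\ge c\,\delta^{-2}$ for both parities of $r$. For small $a$, independently of $\delta$, it follows that $\liminf_r r^3G_r>0$. By (9), $V(r)$ stays bounded. ∎

**8.** I close with four comments.

(a) To leading order the string is a chain of lines with a rung triplet at each node. The rungs that a line passes over remain singlets, so $n(r)$ is the mean number of triplets. For $w<w_c$, Eq. (12) shows that a single line spans almost the whole distance. Its two ends are spins that screen the holons, and only a finite cloud of triplets remains near each. The string thus breaks within the projected wave function itself, before any relaxation to an exact eigenstate.

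(b) The tension is not determined by the rung exchange energy of the ground state. The expansion of $\ln Z$ in Section 4 gives $\langle\mathbf S\cdot\mathbf S\rangle_\perp=-\frac34+O(\lambda^2)$ for every $w\in[1,w_1]$. Equation (1) would therefore assign all these states the tension $\frac34J_\perp$. Their actual strong-coupling tension is either zero or between $0.7519J_\perp$ and $J_\perp$. The agreement found in [3] reflects the closeness of $w=1$ to the transition, together with the closeness of (6) to $\frac34J_\perp$.

(c) The renewal problem is of the type familiar from wetting transitions [13]. Condensation into one long step also underlies the saturation transition of classical models with exponentially decaying interactions [14]. Here that mechanism arises from the square-root singularity of the flux band and controls the confining force.

(d) Like (1), the theorems are statements about trial states. They hold at all separations but only for small $\lambda$, and I have not estimated $\lambda_0$. They do not decide whether the states with $w=1$ confine at isotropic or weak rung coupling, where Ref. [3] develops its Airy spectrum. Nor do they address its conjecture for coupled planes.

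**References**

[1] M. Greiter, *The two-leg t-J ladder: a spin liquid generated by Gutzwiller projection of magnetic bands*, cond-mat/9804002.

[2] P. W. Anderson, in *Frontiers and Borderlines in Many Particle Physics* (North-Holland, 1988).

[3] M. Greiter, *Fictitious flux confinement: magnetic pairing in coupled spin chains or planes*, cond-mat/9805112.

[4] S. R. White, R. M. Noack and D. J. Scalapino, Phys. Rev. Lett. **73**, 886 (1994).

[5] D. G. Shelton, A. A. Nersesyan and A. M. Tsvelik, Phys. Rev. B **53**, 8521 (1996).

[6] Y. Tang and A. W. Sandvik, arXiv:1404.6697.

[7] G. Lagnese, F. M. Surace, M. Kormos and P. Calabrese, arXiv:2005.03131; S. B. Rutkevich, arXiv:2207.12215.

[8] A. Sarma, C. Xu and C. Wang, *Field theory of the Gutzwiller projection*, arXiv:2610.27050.

[9] G. Petrica, *Gutzwiller projection of spin-1/2 free-fermion states: Lee-Yang zeros, defect-gas field theory, and phase classification*, arXiv:2612.24724.

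[10] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[11] M. Campanino, D. Ioffe and Y. Velenik, Probab. Theory Relat. Fields **125**, 305 (2003).

[12] J. Chover, P. Ney and S. Wainger, J. Analyse Math. **26**, 255 (1973).

[13] M. E. Fisher, J. Stat. Phys. **34**, 667 (1984).

[14] Y. Aoun, D. Ioffe, S. Ott and Y. Velenik, *Non-analyticity of the correlation length in systems with exponentially decaying interactions*, arXiv:2011.09802.
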